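\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Mixing in one direction and in almost every direction]{Mixing in One Direction and in Almost Every Direction for $\Z^d$- and $\R^d$-Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

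\begin{abstract}
Let $T$ be a measure preserving $\Z^d$- or $\R^d$-action and let $1\le e<d$. We show that if $T$ is strong mixing in one $e$-dimensional direction, then it is strong mixing in almost every $e$-dimensional direction. This happens exactly when, for each mean zero function and each $c>0$, the times of norm at most $\rho$ at which the correlation exceeds $c$ have volume $O(\rho^{d-e})$. We prove the same dichotomy for mild mixing, and show that $T$ is rigid either in every $e$-dimensional direction or in almost none. Such dichotomies were known for ergodicity and weak mixing, from the structure theorem of Robinson, Rosenblatt and \c Sahin. The exceptional set in our theorem can be residual, and ``measure zero'' cannot be improved on the scale of Hausdorff measures. On the other hand, not every null $G_\delta$ set is exceptional.
\end{abstract}

\maketitle

\section{Introduction}

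Directional dynamics began with Milnor's observation \cite{Mil} that the entropy of a $\Z^d$-action can be measured along any linear subspace $L\subseteq\R^d$, whether or not $L$ is spanned by lattice vectors. Such a subspace is called a \emph{direction}. Once a property has a directional version, one wants to know what the set of directions having it can look like. Boyle and Lind \cite{BL} studied this question for expansiveness, Johnson and \c Sahin \cite{JS} for recurrence, and Danilenko \cite{Dan} for recurrence and rigidity.

Robinson, Rosenblatt and \c Sahin \cite{RRS} defined directional ergodicity, weak mixing and strong mixing, and answered the question for the first two. Extending work of Pugh and Shub \cite{PS}, they showed that the non-ergodic, or non-weak mixing, directions of an ergodic action are the subspaces of the members of a countable family \cite[Theorem 5.5]{RRS}. So in each dimension, either property holds in no direction or in almost every direction. The proof rests on the fact that a bad direction is detected by a \emph{wall}, an affine subspace of positive spectral measure. For $\Z^2$-actions, their notion of weak mixing was recently shown in \cite{LLY} and \cite{RS} to agree with that of Liu \cite{Liu}.

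Strong mixing is not detected by walls. It is shown in \cite{RRS} that a strong mixing action is strong mixing in every direction, but we know of no earlier structure theorem for the set $\cm_T$ of strong mixing directions of a general action $T$. Our main result (Theorem~\ref{main}) is that \emph{one strong mixing direction forces almost every direction of the same dimension to be strong mixing}. The theorem also says when this happens, and it requires no hypothesis on $T$.

Section~\ref{s:def} contains the definitions and two examples. Section~\ref{s:pd} contains the main argument, which concerns the set where a positive definite function on $\Z^d$ is large. If this set grows no faster than a $q$-dimensional subspace, then at all but a few scales it is either sparse or concentrated near such a subspace, in a sense made precise there. We borrow three ideas from additive combinatorics. The first is that large Fourier coefficients have additive structure, as exploited in \cite{BFLM}. The second is the $\ell^2$-flattening method of Bourgain and Gamburd \cite{BG}. The third, familiar from Hochman's inverse theorem \cite{Hoc}, is that a set with small sumsets resembles a subspace at most scales.

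In Section~\ref{s:struct} we deduce the main theorem and its analogues for mild mixing and rigidity (Theorem~\ref{rigid}). Danilenko \cite{Dan} proved that the rigid lines of a $\Z^d$-action form a $G_\delta$ set, and obtained partial realization results for $G_\delta$ sets by infinite measure preserving actions. Theorem~\ref{rigid} applies to those actions too, and shows that full realization is impossible. For example, the rigid directions of a $\Z^2$-action never form a proper arc, or the complement of a point.

Section~\ref{s:real} deals with the exceptional set. Theorem~\ref{sharp} gives actions that are weak mixing in every direction and strong mixing in almost every $e$-dimensional direction, but rigid in a residual set of $e$-dimensional directions of full Hausdorff dimension. One might then guess that in the plane every $F_{\sigma\delta}$ set of full measure is a set of strong mixing directions. Theorem~\ref{test} disproves this. We do not determine exactly which null sets occur.

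\section{Basic definitions and motivating examples}\label{s:def}

Throughout, $G$ is $\Z^d$ or $\R^d$, and $\vol$ is counting or Lebesgue measure on $G$. We write $B_\rho$ for the closed ball of radius $\rho$ about $0$ in $\R^d$. The Grassmannian $\G_{e,d}$ of $e$-dimensional directions carries a rotation invariant probability measure $m$, and we always put $q=d-e$.

Let $T$ be a measure preserving $G$-action on a Lebesgue probability space $(X,\mu)$, not necessarily free or ergodic. Let $U$ be its Koopman representation on the space $L^2_0$ of mean zero functions, and put $\varphi_f(t)=(U^tf,f)$.

\subsection{Directional properties}

The unit suspension of a $\Z^d$-action is the $\R^d$-action $\widetilde T^t(x,r)=(T^{\lfloor t+r\rfloor}x,\{t+r\})$ on $X\times[0,1)^d$. Let $\widetilde U$ be its Koopman representation on $L^2_0\otimes L^2([0,1)^d)$, the orthogonal complement of the functions of $r$. For an $\R^d$-action let $\widetilde U=U$.

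\begin{dfn}[\cite{RRS}]
The action $T$ is \emph{weak mixing in the direction $L$} if the restriction of $\widetilde U$ to $L$ has no eigenvector. It is \emph{strong mixing in the direction $L$}, written $L\in\cm_T$, if $(\widetilde U^tF,F)\to0$ for every $F$ as $t\to\infty$ in $L$.
\end{dfn}

\begin{lem}\label{tube}
We have $L\in\cm_T$ if and only if, for every $f\in L^2_0$, $\varphi_f(t)\to0$ as $t\to\infty$ in $G$ within any bounded distance of $L$.
\end{lem}

\begin{proof}
By polarization, both conditions are statements about weak convergence to $0$. The sets $\{\widetilde U^sF:s\in B_w\}$ are compact, so if $\widetilde U^t\to0$ weakly along $L$, the same holds along $L+B_w$. This settles the case $G=\R^d$. For $G=\Z^d$ we have
\begin{equation}\label{susp}
(\widetilde U^t(f\otimes g),f'\otimes g')=\int_{[0,1)^d}(U^{\lfloor t+r\rfloor}f,f')\,g(\{t+r\})\overline{g'(r)}\,dr .
\end{equation}
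Taking $g=g'=1$ and $t\in\Z^d$ gives necessity. Sufficiency follows because $|\lfloor t+r\rfloor-t|\le\sqrt d$ and the products $f\otimes g$ span a dense subspace.
\end{proof}

\begin{dfn}
A function $f\in L^2_0$ is \emph{$L$-rigid} if $U^{t_j}f\to f$ for some $t_j\in G$ with $t_j\to\infty$ and $\dist(t_j,L)\to0$. The action is \emph{rigid in the direction $L$} if one such sequence works for all $f$. It is \emph{mild mixing in the direction $L$} if no nonzero $f\in L^2_0$ is $L$-rigid.
\end{dfn}

For lines, this notion of rigidity is that of \cite{Dan}. It is also proposed in \cite[Section 7]{RRS}.

\subsection{Decay along a direction and growth of level sets}

Let $\varphi$ be a continuous positive definite function on $G$ with $\varphi(0)=1$. Define
\[
a_w(\varphi,L)=\limsup_{t\in G\cap(L+B_w),\ t\to\infty}|\varphi(t)|,\qquad a^-=\inf_{w>0}a_w,\qquad a^+=\sup_{w>0}a_w.
\]
(The sets $G\cap(L+B_w)$ are unbounded, by Dirichlet's theorem.) Define also
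\[
\gamma_q(\varphi)=\inf\big\{c>0:\ \vol\{t\in G\cap B_\rho:|\varphi(t)|>c\}=O(\rho^q)\text{ as }\rho\to\infty\big\}.
\]
These numbers lie in $[0,1]$, and are $1$-Lipschitz in $\varphi$ for the uniform norm. Lemma~\ref{tube} says that $L\in\cm_T$ if and only if $a^+(\varphi_f,L)=0$ for all unit vectors $f$.

\begin{lem}\label{rigidlem}
A unit vector $f$ is $L$-rigid if and only if $a^-(\varphi_f,L)=1$. If a function of maximal spectral type is $L$-rigid, then $T$ is rigid in the direction $L$.
\end{lem}

\begin{proof}
Necessity is clear. If $a^-=1$, there are $t_j\to\infty$ with $\dist(t_j,L)\to0$ and $U^{t_j}f\to zf$, where $|z|=1$. The differences $t_{j'}-t_j$, with $j'$ much larger than $j$, show that $f$ is $L$-rigid. Next, $U^{t_j}f\to f$ means that the characters $t_j$ tend to $1$ in measure for the spectral measure of $f$. This passes to absolutely continuous measures.
\end{proof}

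\begin{example}
Let $\Gamma\subseteq\Z^d$ be a subgroup of rank $p<d$, and let $T$ be the Bernoulli shift on $\{0,1\}^{\Z^d/\Gamma}$. Then $L\in\cm_T$ exactly when $L$ meets the span of $\Gamma$ trivially. Such $L\in\G_{e,d}$ exist only if $p\le q$, and then almost every $L$ qualifies. Here $p$ is the growth exponent of the set where correlations are large.
\end{example}

\begin{example}\label{borderline}
Growth alone does not control directions. The set $\{(2^j,y)\in\Z^2:j\ge0,\ 0\le y\le2^j\}$ has $O(\rho)$ points in $B_\rho$, and finitely many in each vertical strip. Yet every line with slope in $[0,1]$ passes within distance $1$ of infinitely many of its points. We will have to use positive definiteness to exclude such behavior.
\end{example}

\section{Large values of positive definite functions}\label{s:pd}

Fix $1\le q<d$. For sets, $aS$ denotes the $a$-fold sumset $S+\dots+S$.

\begin{dfn}
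Let $0<\eta<1/2$ and $\rho\ge1$. A symmetric probability measure $\nu$ on $\Z^d\cap B_{2\rho}$ is \emph{$\eta$-spread at scale $\rho$} if
\begin{enumerate}
\item[(S1)] $\nu(V+B_{\eta^4\rho})\le\eta$ for every linear subspace $V$ of dimension at most $q$, and
\item[(S2)] $(\nu*\nu)(Z)\le\eta$ whenever $r\ge1$ and $Z$ is a union of at most $\eta^4(\rho/r)^q$ balls of radius $r$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{core}
There is an absolute constant $k\ge1$ with the following property. Let $\varphi:\Z^d\to[0,1]$ be positive definite with $\varphi(0)=1$, let $0<c<1$, and suppose that
\begin{equation}\label{growth}
\#\{n\in\Z^d\cap B_\rho:\varphi(n)\ge c^k\}=O(\rho^q).
\end{equation}
Then for all sufficiently small $\eta$, there are at most $\eta^{-1/2}$ integers $j\ge0$ for which $A=\{\varphi\ge c\}$ supports a measure that is $\eta$-spread at scale $2^j$.
\end{prop}

We call a set $A$ of this form \emph{thin}.

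The proof uses two standard theorems about finite subsets of $\Z^d$ (see \cite[Sections 2.5 and 6.5]{TV}). Let $K\ge2$. The Balog--Szemer\'edi--Gowers theorem says that if $\|1_{S_0}*1_{S_0}\|_2^2\ge(\#S_0)^3/K$, then some $S\subseteq S_0$ has $\#S\ge K^{-C}\#S_0$ and $\#(2S)\le K^C\#S$, where $C$ is absolute. The Pl\"unnecke--Ruzsa inequality says that $\#(2S)\le K\#S$ implies $\#(aS-bS)\le K^{a+b}\#S$. The next lemma is a known consequence (see \cite{BG} and \cite[Section 1.4]{Tao}).

\begin{lem}\label{flat}
There is an absolute integer $C_0$ such that the following holds. If $K\ge2$ and $\tau$ is a finitely supported probability measure on $\Z^d$ with $\|\tau*\tau\|_2\ge\|\tau\|_2/K$, then some finite set $S$ satisfies, with $\Lambda=K^{C_0}$,
\[
\tau(S)\ge\Lambda^{-1},\qquad \#S\le\Lambda\|\tau\|_2^{-2},\qquad \#(aS-bS)\le\Lambda^{a+b}\#S\quad(a,b\ge1).
\]
\end{lem}

\begin{proof}
Put $v=\|\tau\|_2^2$ and $M=64K^2$. Let $\tau_+$, $\tau_0$, $\tau_-$ be the restrictions of $\tau$ to $\{\tau>Mv\}$, to $S_0=\{v/M\le\tau\le Mv\}$, and to $\{\tau<v/M\}$. Then $\|\tau_+\|_1\le1/M$ and $\|\tau_-\|_2^2\le v/M$. Since $\tau*\tau=\tau_0*\tau_0+(\tau_++\tau_-)*(\tau+\tau_0)$, Young's inequality gives
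\[
\|\tau_0*\tau_0\|_2\ge\sqrt v\,\big(1/K-2/M-2/\sqrt M\big)\ge\sqrt v/(2K).
\]
Hence $(\#S_0)^3\ge\|1_{S_0}*1_{S_0}\|_2^2\ge v^{-3}/(4K^2M^4)$, while $\#S_0\le M/v$. Apply the two theorems above to $S_0$, and note that $\tau(S)\ge(v/M)\#S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Put $s=300C_0$, $\ell=2^s$ and $k=8\ell$. Put $D=(5d+2)(d+1)+11$. All estimates below are for $\eta$ sufficiently small in terms of $\varphi$, $c$ and $d$.

Suppose the conclusion fails for such an $\eta$. By discarding scales, we find $N=\lceil\eta^{-1/3}\rceil$ measures $\nu_1,\dots,\nu_N$ on $A$ such that $\nu_i$ is $\eta$-spread at scale $\rho_i$ and
\begin{equation}\label{sep}
\rho_i\le\eta^{2D}\rho_{i+1}.
\end{equation}

\smallskip
\noindent\emph{Step 1: one scale that correlates with many smaller ones.}
Let $\sigma$ be the probability measure on $\T^d$ with Fourier transform $\varphi$. Each $\widehat\nu_i$ is real, and $\int\widehat\nu_i\,d\sigma=\sum_n\nu_i(n)\varphi(n)\ge c$. So $\sum_{i,j}\int\widehat\nu_i\widehat\nu_j\,d\sigma\ge c^2N^2$. It follows that there is an index $J>\sqrt N$ with
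\[
\int\widehat\nu_J\,\widehat\omega\,d\sigma\ge c^3,\qquad\text{where }\omega=\frac1{J-1}\sum_{i<J}\nu_i,
\]
since otherwise the double sum would be at most $2N+c^3N^2$. Write $\rho=\rho_J$.

\smallskip
\noindent\emph{Step 2: a set with small sumsets.}
The set where $\nu_J*\nu_J>\eta^{-4}\rho^{-q}$ has at most $\eta^4\rho^q$ points, so it has mass at most $\eta$ by (S2). Let $\nu'$ be $\nu_J*\nu_J$ conditioned on the complement of this set, and put $\lambda=\nu'*\omega$. Then $\lambda$ is a symmetric probability measure on $B_{6\rho}$ with $\|\lambda\|_2^2\le\|\nu'\|_\infty\le2\eta^{-4}\rho^{-q}$. Since $\|\nu'-\nu_J*\nu_J\|_1\le2\eta$ and $|\widehat\omega|\ge\widehat\omega^2$,
\[
\int|\widehat\lambda|\,d\sigma\ge\int\widehat\nu_J^2\,\widehat\omega^2\,d\sigma-2\eta\ge c^6-2\eta\ge c^7.
\]
As $\ell$ is even, $\sum_n\lambda^{*\ell}(n)\varphi(n)=\int\widehat\lambda^\ell\,d\sigma\ge c^{7\ell}$. Thus $\lambda^{*\ell}$ gives mass at least $c^{7\ell}-c^{8\ell}$ to $\{\varphi\ge c^k\}\cap B_{6\ell\rho}$. By \eqref{growth} and the Cauchy--Schwarz inequality,
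\[
\|\lambda^{*\ell}\|_2^2\ge c_1\rho^{-q},
\]
where $c_1>0$ does not depend on $\eta$ or $\rho$. In particular $\|\lambda^{*\ell}\|_2\ge\eta^3\|\lambda\|_2$. So one of the measures $\tau=\lambda^{*2^i}$, $0\le i<s$, satisfies $\|\tau*\tau\|_2\ge\eta^{3/s}\|\tau\|_2$. Also $\|\tau\|_2\ge\|\lambda^{*\ell}\|_2$. Lemma~\ref{flat} now gives a set $S$ with
\begin{equation}\label{S}
\tau(S)\ge\Lambda^{-1},\quad\#S\le\Lambda\rho^q/c_1,\quad\#(aS-bS)\le\Lambda^{a+b}\#S,\qquad\Lambda=\eta^{-1/100}.
\end{equation}
Each of $\nu'$ and $\omega$ is a convolution factor of $\tau$. Hence there are $x,y\in\Z^d$ with $\nu'(x+S)\ge\Lambda^{-1}$ and $\omega(y+S)\ge\Lambda^{-1}$. Put $H=S-S$.

\smallskip
\noindent\emph{Step 3: $H$ is at most $q$-dimensional at every scale.}
Let $r\ge1$. Since $(\nu_J*\nu_J)(x+S)\ge1/(2\Lambda)>\eta$, condition (S2) shows that a maximal subset of $S$ with mutual distances greater than $2r$ has more than $\eta^4(\rho/2r)^q$ points. The translates of $3H\cap B_r$ by these points are disjoint and lie in $4S-3S$. By \eqref{S},
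\begin{equation}\label{upper}
\#(3H\cap B_r)\le c_1^{-1}\Lambda^8\eta^{-4}(2r)^q\le\eta^{-5}r^q .
\end{equation}

\smallskip
\noindent\emph{Step 4: $H$ is large at many scales.}
At least $(J-1)/(2\Lambda)$ indices $i<J$ satisfy $\nu_i(y+S)\ge1/(2\Lambda)$. Let $i_0$ be the least of them, and call the others \emph{good}. Fix $z\in(y+S)\cap\supp\nu_{i_0}$. For good $i$ put
\[
P_i=\big((y+S)\cap\supp\nu_i\big)-z .
\]
By \eqref{sep}, $|z|\le\eta^4\rho_i/2$, so $P_i\subseteq H\cap B_{3\rho_i}$. The set $2P_i+2z$ has $(\nu_i*\nu_i)$-mass at least $(2\Lambda)^{-2}>\eta$. So (S2) gives
\begin{equation}\label{lower}
\#(2P_i)>\eta^4\rho_i^q .
\end{equation}
By (S1), $P_i$ has a point at distance at least $\eta^5\rho_i$ from any given subspace of dimension at most $q$. Choose $u_0,\dots,u_q\in P_i$ successively, each this far from the span of its predecessors. They span a parallelepiped of volume at least $(\eta^5\rho_i)^{q+1}$. So each is at distance at least $3^{-d}\eta^{5d}\rho_i$ from the span of the others, and for all real $a_0,\dots,a_q$,
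\begin{equation}\label{indep}
|a_0u_0+\dots+a_qu_q|\ge\eta^{5d+1}\rho_i\max_j|a_j| .
\end{equation}

\smallskip
\noindent\emph{Step 5: $H$ is not closed under addition at a good scale.}
We claim that for each good $i$ there is a vector
\begin{equation}\label{escape}
v_i\in2H\quad\text{with}\quad|v_i|\le\eta^{-D}\rho_i\quad\text{and}\quad\dist(v_i,H)>\eta^D\rho_i .
\end{equation}
Suppose not. Put $g=\lceil\eta^{-5d-2}\rceil$ and $M=\lceil\eta^{-10}\rceil g^d$, so that $4dgM\le\eta^{-D}$. By induction on $p\le dgM$, every sum of $p$ vectors from $\{u_0,\dots,u_q\}$, with repetitions allowed, is within $p\eta^D\rho_i\le\rho_i$ of $H$. Indeed, suppose $h\in H$ approximates such a sum and $p<dgM$. Then $h+u_j\in2H$ has norm at most $4(p+1)\rho_i\le\eta^{-D}\rho_i$, so it is within $\eta^D\rho_i$ of $H$.

Apply this to the $M^{q+1}$ points $g(a_0u_0+\dots+a_qu_q)$ with integers $0\le a_j<M$. By \eqref{indep} they are at least $20\rho_i$ apart. We obtain $M^{q+1}$ points of $H\cap B_{4dgM\rho_i}$ that are at least $18\rho_i$ apart. The translates of $2P_i\subseteq B_{6\rho_i}$ by these points are disjoint subsets of $3H\cap B_{10dgM\rho_i}$. By \eqref{upper} and \eqref{lower},
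\[
M^{q+1}\eta^4\rho_i^q\le\eta^{-5}(10dgM\rho_i)^q .
\]
Thus $M\le\eta^{-9}(10dg)^q$, contrary to the choice of $M$. This proves the claim.

\smallskip
\noindent\emph{Step 6: conclusion.}
If $i<i'$ are good, then $|v_i|\le\eta^D\rho_{i'}$ by \eqref{sep}, so $v_{i'}-v_i\notin H$ by \eqref{escape}. The sets $v_i+S$ are therefore disjoint. They lie in $3S-2S$, so there are at most $\Lambda^5$ good indices. But there are at least $(J-1)/(2\Lambda)-1$ of them, where $J>\eta^{-1/6}$ and $\Lambda=\eta^{-1/100}$. This is a contradiction.
\end{proof}

\section{The structure of $\cm_T$}\label{s:struct}

\subsection{Strong mixing, mild mixing and rigidity}

We can now state the main theorem.

\begin{thm}\label{main}
Let $T$ be a measure preserving $\Z^d$- or $\R^d$-action, and let $1\le e<d$. The following are equivalent.
\begin{enumerate}
\item $T$ is strong mixing in some $e$-dimensional direction.
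\item $T$ is strong mixing in almost every $e$-dimensional direction.
\item For every $f\in L^2_0$ and $c>0$,
\[
\vol\{t\in G:|t|\le\rho,\ |(U^tf,f)|>c\}=O(\rho^{d-e})\quad\text{as }\rho\to\infty.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{rigid}
Let $T$ and $e$ be as above.
\begin{enumerate}
\item If $T$ is mild mixing in some $e$-dimensional direction, then it is mild mixing in almost every $e$-dimensional direction.
\item If $\gamma_{d-e}(\varphi_f)=1$ for every unit vector $f\in L^2_0$, then $T$ is rigid in every $e$-dimensional direction. Otherwise, the rigid directions form a null set in $\G_{e,d}$.
\end{enumerate}
\end{thm}

Both theorems follow from a pair of inequalities, in which $k$ is the constant from Proposition~\ref{core}.

\begin{thm}\label{ineq}
Let $\varphi$ be continuous and positive definite on $G$ with $\varphi(0)=1$.
\begin{enumerate}
\item For $1\le e\le d$ and every $L\in\G_{e,d}$, we have $a^-(\varphi,L)\ge\gamma_q(\varphi)^2$.
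\item For $1\le e<d$ and almost every $L\in\G_{e,d}$, we have $a^+(\varphi,L)\le\gamma_q(\varphi)^{1/k}$.
\end{enumerate}
\end{thm}

We need two lemmas for part (2). For $A\subseteq\Z^d$ and $w\ge1$, let
\begin{equation}\label{shadow}
E_j=\{L\in\G_{e,d}:\dist(n,L)<w\text{ for some }n\in A\text{ with }2^j\le|n|<2^{j+1}\}.
\end{equation}

\begin{lem}\label{BC}
If $A$ is thin, then $\sum_jm(E_j)<\infty$. Hence almost every $L$ is within distance $w$ of only finitely many points of $A$.
\end{lem}

\begin{proof}
Here $C$ denotes constants depending on $d$ and $w$. Rotation invariance gives
\begin{equation}\label{cap}
m\{L:\dist(x,L)\le r\}\le C(r/|x|)^q,
\end{equation}
since the left side is the probability that a random unit vector is within $r/|x|$ of a fixed subspace of codimension $q$.

Let $\eta$ be small, and suppose that $m(E_j)\ge\eta$ and $\rho=2^j\ge\eta^{-4}$. For $L\in E_j$ choose measurably a point $n(L)$ as in \eqref{shadow}. Let $\nu$ be the law of $\pm n(L)$, where $L$ has law $m(\,\cdot\,|E_j)$ and the sign is independent and fair. Since $A=-A$, this measure is supported on $A$. We show that it is $\eta$-spread at scale $\rho$.

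If $n(L)\in V+B_{\eta^4\rho}$, then some unit vector of $V$ is within $\delta=C\eta^4$ of $L$. For $\dim V\le q$, the unit sphere of $V$ is covered by $C\delta^{1-q}$ balls of radius $\delta$. By \eqref{cap} the event has $m$-measure at most $C\delta$. So $\nu(V+B_{\eta^4\rho})\le C\eta^3\le\eta$, which is (S1).

If a ball of radius $r\ge1$ contains both $n_0\in\supp\nu$ and one of $\pm n(L)$, then $\dist(n_0,L)\le2r+w$. By \eqref{cap}, every ball of radius $r$ has $\nu$-mass at most $C\eta^{-1}(r/\rho)^q$. The same bound then holds for $\nu*\nu$, and (S2) follows.

By Proposition~\ref{core}, for small $\eta$,
\begin{equation}\label{count}
\#\{j:m(E_j)>\eta\}\le\eta^{-1/2}+4\log_2(1/\eta)+1.
\end{equation}
The left side is nonincreasing in $\eta$, and its integral over $(0,1)$ is $\sum_jm(E_j)$. So the sum is finite, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lem}\label{discrete}
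Let $\varphi$ be as in Theorem~\ref{ineq}, and suppose that $\gamma_q(\varphi)^{1/k}<c'<1$. There are a thin set $A$ and $\delta>0$ such that every $t\in G$ with $|\varphi(t)|\ge c'$ is within $\delta\sqrt d$ of the dilate $\{\delta n:n\in A\}$.
\end{lem}

\begin{proof}
Choose $0<c<c'$ with $\gamma_q(\varphi)<c^k$. The function $|\varphi|^2$ is positive definite. For $G=\Z^d$, take $\delta=1$ and $A=\{|\varphi|^2\ge c^2\}$.

For $G=\R^d$, choose $0<\xi<c'-c$ with $\gamma_q(\varphi)<c^k-\xi$. By uniform continuity, there is $\delta$ such that $|\varphi(t)-\varphi(t')|<\xi$ whenever $|t-t'|\le\delta\sqrt d$. If $|\varphi(\delta n)|\ge c^k$, then $|\varphi|>c^k-\xi$ on the cube $\delta n+[0,\delta)^d$. Hence $n\mapsto|\varphi(\delta n)|^2$ satisfies \eqref{growth} with $c^2$ in place of $c$. Take $A=\{n:|\varphi(\delta n)|^2\ge c^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
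(1) Suppose that $a^-(\varphi,L)<b<c^2$. Choose $w$ and $R$ so that $|\varphi|\le b$ on $G\cap(L+B_w)$ outside the open ball of radius $R$. Cover $B_\rho$ by $O(\rho^q)$ sets $Q+L$, where $Q\subseteq L^\perp$ has diameter at most $w$. Suppose that $t_1,\dots,t_N\in G$ lie in one of these sets, are at least $R$ apart, and satisfy $|\varphi(t_i)|>c$. Write $\varphi=\widehat\sigma$ and choose unimodular $z_i$ with $z_i\varphi(t_i)>0$. The Cauchy--Schwarz inequality in $L^2(\sigma)$ gives
\[
N^2c^2\le\Big|\sum_iz_i\varphi(t_i)\Big|^2\le\sum_{i,j}|\varphi(t_i-t_j)|\le N+N^2b .
\]
So $N\le1/(c^2-b)$. Therefore $\{|\varphi|>c\}\cap B_\rho$ is covered by $O(\rho^q)$ balls of radius $R$, and $\gamma_q(\varphi)\le c$.

(2) Let $\gamma_q(\varphi)^{1/k}<c'<1$. Lemma~\ref{discrete}, together with Lemma~\ref{BC} for every integer $w$, gives $a^+(\varphi,L)\le c'$ for almost every $L$. Let $c'$ decrease along a sequence.
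\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{rigid}]
Apply Theorem~\ref{ineq} to a countable dense set of unit vectors, and use $\|\varphi_f-\varphi_g\|_\infty\le2\|f-g\|$. We obtain one set $\Omega\subseteq\G_{e,d}$ of full measure such that, for all unit vectors $f$, all $L\in\Omega$ and all $L'\in\G_{e,d}$,
\begin{equation}\label{chain}
a^+(\varphi_f,L)^{2k}\le\gamma_q(\varphi_f)^2\le a^-(\varphi_f,L').
\end{equation}
Condition (3) of Theorem~\ref{main} says that $\gamma_q(\varphi_f)=0$ for all $f$. By Lemma~\ref{tube}, the second inequality in \eqref{chain} gives (1)$\Rightarrow$(3), and the first gives (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is trivial.

If $f$ is $L$-rigid for some $L\in\Omega$, then $\gamma_q(\varphi_f)=1$. If $\gamma_q(\varphi_f)=1$, then $f$ is $L'$-rigid for every $L'\in\G_{e,d}$, by Lemma~\ref{rigidlem}. These two facts give Theorem~\ref{rigid}(1). Together with the last statement of Lemma~\ref{rigidlem}, they also give Theorem~\ref{rigid}(2).
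\end{proof}

\begin{rmk}
We used only that $U$ is a continuous unitary representation on a separable Hilbert space. So Theorem~\ref{rigid}(2) holds for infinite measure preserving actions, with $L^2$ in place of $L^2_0$.

Theorem~\ref{ineq} also has a consequence in harmonic analysis: if the Fourier transform of a probability measure on $\R^d$ tends to zero along one line through the origin, then it does so along almost every such line. Kaufman \cite{Kau} studied this radial decay in the plane in terms of the modulus of continuity of the measure. No regularity is assumed here.
\end{rmk}

\section{Realization of exceptional sets}\label{s:real}

\subsection{Large exceptional sets}

For ergodicity and weak mixing, a null set of bad directions lies in a countable union of proper subvarieties of $\G_{e,d}$. For strong mixing it can be much larger. Recall that $\G_{e,d}$ has dimension $eq$, and note that a rigid direction is not strong mixing.

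\begin{thm}\label{sharp}
Let $1\le e<d$, and let $h$ be a Hausdorff gauge with $h(r)/r^{eq}\to\infty$ as $r\to0$. For $G=\Z^d$ or $\R^d$, there is a free $G$-action $T$ such that
\begin{enumerate}
\item $T$ is weak mixing in every direction,
\item $T$ is strong mixing in almost every $e$-dimensional direction, and in no direction of larger dimension, and
\item the rigid directions form a residual subset of $\G_{e,d}$ of infinite Hausdorff $h$-measure.
\end{enumerate}
\end{thm}

\begin{proof}
As in \cite{RRS}, we use a Gaussian action. Its covariance comes from a Riesz product of Fej\'er kernels. Write $\R^d=\R^e\times\R^q$, and let $u$ be the first basis vector of $\R^e$. Start with $\varphi_1=1_{\{0\}}$ and $X_1=1$.

Let $l\ge2$, and suppose that $\supp\varphi_{l-1}$ has $N_{l-1}$ points and lies in $B_{\rho_{l-1}}$. Choose an integer $R_l\ge12l(N_{l-1}+\rho_{l-1})$, and put $D_l=\prod_{i=2}^l(iR_i)^q$. Then choose a multiple $X_l$ of $(l-1)X_{l-1}R_l$ so large that
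\begin{equation}\label{Xl}
X_l\ge lR_l^q\qquad\text{and}\qquad D_lr^{eq}\le h(r)/l\ \text{ for }0<r\le s_l:=R_l/X_l .
\end{equation}
Define
\[
p_l(aX_lu,R_ly)=\Big(1-\frac{|a|}l\Big)_+\prod_{i=1}^q\Big(1-\frac{R_l|y_i|}{l^2X_l}\Big)_+\qquad(a\in\Z,\ y\in\Z^q),
\]
with $p_l=0$ elsewhere on $\Z^d$. This function is positive definite, and so is $\varphi_l=\varphi_{l-1}*p_l$.

The points of $\supp p_l$ are at least $R_l$ apart. So $\varphi_l(n+n')=p_l(n)\varphi_{l-1}(n')$ for $n\in\supp p_l$ and $n'\in\supp\varphi_{l-1}$, and $\varphi_l=\varphi_{l-1}$ on $B_{R_l/2}$. Thus $\varphi_l$ converges pointwise to a positive definite function $\varphi$, with $\varphi(0)=1$ and $0\le\varphi<1$ elsewhere. Moreover $\varphi=p_l$ on $\supp p_l$, and
\begin{equation}\label{gap}
\varphi(n)=0\quad\text{for }\rho_{l-1}<|n|\le R_l/2 .
\end{equation}
For $R_l/2\le\rho\le R_{l+1}/2$ we have
\begin{equation}\label{suppgrowth}
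\#(B_\rho\cap\supp\varphi)\le N_{l-1}\,\#(B_{2\rho}\cap\supp p_l)\le2lN_{l-1}(6\rho/R_l)^q\le\rho^q .
\end{equation}

Extend $\varphi$ to a continuous positive definite function on $\R^d$ by
\[
\Phi(t)=\sum_{n\in\Z^d}\varphi(n)\prod_{i=1}^d(1-|t_i-n_i|)_+ .
\]
Let $T$ be the shift on the centered real Gaussian process $(\xi_t)_{t\in G}$ with covariance $\Phi|_G$ (see \cite{CFS}). We use two standard facts, which one checks on the functions $\exp(i\sum_j a_j\xi_{t_j})$. Along any sequence of times $t$, we have $U^t\to0$ weakly if $\Phi(t+t')\to0$ for every $t'\in G$, and $U^t\to I$ if $\Phi(t)\to1$.

(1) Given $L$, take $t_l\in L$ with $|t_l|=R_l/4$. By \eqref{gap}, $U^t\to0$ weakly along any sequence in $G$ at bounded distance from $t_l$. Hence $\widetilde U^{t_l}\to0$ weakly, using \eqref{susp} when $G=\Z^d$. This rules out eigenvectors. In particular $T$ is ergodic. It is faithful because $\Phi<1$ away from $0$, and a faithful ergodic action of $G$ is free.

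(2) By \eqref{suppgrowth}, $\gamma_q(\Phi|_G)=0$. By Theorem~\ref{ineq}, $a^+(\Phi|_G,L)=0$ for almost every $L\in\G_{e,d}$, and each such $L$ is in $\cm_T$ by Lemma~\ref{tube}. On the other hand, for large $l$ we have $\varphi\ge1/2$ at the points $(0,R_ly)$ with $1\le y_i\le X_l/R_l$. There are $(X_l/R_l)^q\ge lX_l^{q-1}$ of them, all in $B_{dX_l}$. So $\gamma_{q-1}(\Phi|_G)>0$. By Theorem~\ref{ineq}(1), applied to the correlation function of $\xi_0$, no direction of dimension $e+1$ is strong mixing. Hence none of larger dimension is.

(3) The graphs $L_\Theta$ of the linear maps $\Theta:\R^e\to\R^q$ form a dense open chart of $\G_{e,d}$. Let
\[
Y_l=\{\Theta:X_l\Theta u\in R_l\Z^q+[0,1/l]^q\}.
\]
If $\Theta\in Y_l$, there is a point $n_l=(X_lu,R_ly)$ with $\dist(n_l,L_\Theta)\le\sqrt q/l$ and
\[
\varphi(n_l)\ge(1-1/l)\big(1-(|\Theta u|+1)/l^2\big)_+^q .
\]
So $L_\Theta$ is rigid whenever $\Theta$ lies in infinitely many $Y_l$. The interior of $Y_l$ meets every cube of side $2s_l$, and $s_l\to0$. Hence such $\Theta$ form a residual set.

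Finally let $\beta_l$ be normalized Lebesgue measure on $[0,1]^{eq}\cap Y_2\cap\dots\cap Y_l$. By the divisibility condition on $X_{l+1}$, this set is, up to a null set, a union of grid cubes of side $s_{l+1}$. The set $Y_{l+1}$ fills the proportion $((l+1)R_{l+1})^{-q}$ of each such cube. Thus $\beta_l$ has density $D_l$, and all later $\beta_{l'}$ agree with $\beta_l$ on these cubes. A weak limit $\beta$ is a probability measure supported on $[0,1]^{eq}\cap\bigcap_lY_l$. The chart is bi-Lipschitz on $[0,1]^{eq}$. So by \eqref{Xl}, a set of directions of diameter $r\in[s_{l+1},s_l]$ has $\beta$-mass at most $CD_lr^{eq}\le Ch(r)/l$. By the mass distribution principle, the rigid directions have infinite $h$-measure.
\end{proof}

\subsection{A null set that is never exceptional}

By Lemma~\ref{tube}, $\cm_T\cap\G_{e,d}$ is an $F_{\sigma\delta}$ set. By Theorem~\ref{main} it is empty or of full measure. These two conditions do not characterize it, even in the plane.

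\begin{thm}\label{test}
There is a null $G_\delta$ set $\cn\subseteq\G_{1,2}$ such that every $\Z^2$- or $\R^2$-action that is strong mixing along some line is strong mixing along a line in $\cn$. In particular, the $F_\sigma$ set $\G_{1,2}\setminus\cn$ has full measure but is not $\cm_T\cap\G_{1,2}$ for any $T$.
\end{thm}

We identify $\theta\in[0,1]$ with the line $L_\theta$ through $(1,\theta)$, and write $|E|$ for the Lebesgue measure of $E\subseteq[0,1]$. From now on $l$ is larger than an absolute constant, $\alpha=2^{-l}$ and $s=\alpha^{-2}$. In the next two lemmas $C$ denotes absolute constants.

Divide $[0,1]$ into \emph{blocks} of length $\alpha^{20}$, and divide each block into \emph{cells} of length $\alpha^{21}$. We will choose one cell from each block. Let $K_l$ be the union of the interiors of the chosen cells, and let $m_l$ be normalized Lebesgue measure on $K_l$. For an interval $I$ we have $m_l(I)\to|I|$ as $l\to\infty$, and
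\begin{equation}\label{ml}
m_l(I)\le|I|/\alpha,\qquad m_l(I)\le3|I|\ \text{ if }|I|\ge\alpha^{20},\qquad m_l(I)\le3|I|^{20/21}.
\end{equation}
(The third bound follows from the first two.)

Say that $\theta$ \emph{sees} a set if the set contains $r(1,\theta)$ for some $r$ with $1/2\le|r|\le2$. The slopes that see a ball of radius $\delta$ lie in an interval of length $8\delta$. The next proof is a union bound of the kind used for two-source extractors \cite{CG}.

\begin{lem}\label{random}
The cells can be chosen so that the following holds. For all $\delta\in[\alpha^{21},\alpha^{20}]$ and all $x_1,\dots,x_s,y_1,\dots,y_s\in B_{10}$, the union of the cells containing a slope that sees one of the balls $x_i-y_j+B_\delta$ has $m_l$-measure at most $Cs^2\delta$.
\end{lem}

\begin{proof}
Round the points to the grid $\alpha^{21}\Z^2$, and replace $\delta$ by a power of $2$ between $4\delta$ and $8\delta$. This only enlarges the balls, and it leaves $\exp(O(ls))$ configurations. For each configuration, at most $M=Cs^2\delta\alpha^{-21}\ge s^2$ cells are involved.

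Choose the cell in each block uniformly and independently. The number of chosen cells that are involved is a sum of independent $\{0,1\}$-valued variables, with mean at most $\alpha M$. By Chernoff's inequality it exceeds $2\alpha M$ with probability at most $\exp(-\alpha M/3)\le\exp(-2^ls/3)$. So for large $l$, some choice works for all configurations. Each chosen cell has mass $\alpha^{20}$, and the bound follows.
\end{proof}

Fix such a choice for each $l$.

\begin{lem}\label{sums}
Let $m_l(E)\ge\eta>0$, and let $\theta,\theta'$ be independent with law $m_l(\,\cdot\,|E)$. Let $t(\theta)=r(\theta)(1,\theta)$ and $t'(\theta)=r'(\theta)(1,\theta)$, where $r,r'$ are Borel and $1/2\le|r|,|r'|\le2$. If $Z$ is a union of $N$ balls of radius $\delta$ and $\Pb(t(\theta)+t'(\theta')\in Z)>\eta$, then $N\delta\ge\eta^3/C$.
\end{lem}

\begin{proof}
If $\delta\ge\alpha^{20}$ or $\eta\le\alpha$, then by \eqref{ml}, $t(\theta)$ lies in any given ball of radius $\delta$ with probability at most $24\delta/\eta^2$. This proves the lemma in those cases. So assume that $\delta<\alpha^{20}$ and $\eta>\alpha$. We may also assume that the balls are centered in $B_{10}$, since no other ball contains a sum.

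Let $y_1,\dots,y_s$ be independent copies of $t'(\theta')$. By \eqref{ml}, the probability that two of them are within $\alpha^8$ is at most $24s^2\alpha^8/\eta<\eta/2$. The average over $j$ of $\Pb(t(\theta)+y_j\in Z\mid y_j)$ has mean greater than $\eta$, so it is at least $\eta/2$ with probability at least $\eta/2$. We can therefore fix points $y_j$, more than $\alpha^8$ apart, with
\begin{equation}\label{avg}
\sum_{j=1}^sm_l\{\theta\in E:t(\theta)+y_j\in Z\}\ge s\eta^2/2 .
\end{equation}
Let $W_0$ be the union of the cells containing a slope $\theta$ with $\dist(y_j-y_{j'},L_\theta)\le\alpha^{18}$ for some $j\ne j'$. Then $m_l(W_0)\le Cs^2\alpha^{10}=C\alpha^6$.

We define unions of cells $W_0\subseteq W_1\subseteq\dots\subseteq W_s$. Given $W_{i-1}$ and a ball $x+B_\delta$ of $Z$, put
\[
I_j=\{\theta\in E\setminus W_{i-1}:t(\theta)+y_j\in x+B_\delta\}.
\]
Let $x_i$ be a center for which $\sum_jm_l(I_j)$ is largest. For this center, let $I_j'$ be the union of the cells that meet $I_j$, and put $W_i=W_{i-1}\cup I'_1\cup\dots\cup I_s'$. With $\delta'=\max(\delta,\alpha^{21})$, Lemma~\ref{random} gives
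\begin{equation}\label{Wupper}
m_l(W_s\setminus W_0)\le Cs^2\delta'\le C\alpha^{16}.
\end{equation}
In particular $m_l(W_s)\le\eta^2/4$. So by \eqref{avg}, at every step the chosen center has $\sum_jm_l(I_j)\ge s\eta^2/(4N)$.

At a given step the sets $I'_j$ are disjoint from $W_{i-1}$. They are also disjoint from each other. Indeed, if $\theta\in I_j$ shares a cell with a point of $I_{j'}$, then $\dist(y_j-y_{j'},L_\theta)\le2\delta+2\alpha^{21}<\alpha^{18}$, and $\theta\notin W_0$ forces $j=j'$. Since $I_j$ lies in an interval of length $8\delta$, we have $m_l(I_j)\le8(\delta/\delta')m_l(I_j')$. Hence
\[
m_l(W_i\setminus W_{i-1})\ge\frac{s\eta^2\delta'}{32N\delta}.
\]
Summing over $i$ and comparing with \eqref{Wupper} gives $N\delta\ge\eta^2/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
Let $\cn=\limsup_lK_l$. This is a $G_\delta$ set, and it is null because $|K_l|=2^{-l}$. Put $m^*(E)=\sup_lm_l(E)$.

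Let $A\subseteq\Z^2$ be thin and let $w\ge1$. Let $E_j$ be the set \eqref{shadow}, restricted to slopes in $[0,1]$. It is a finite union of relatively open intervals. We claim that
\begin{equation}\label{star}
\sum_jm^*(E_j)<\infty .
\end{equation}
Let $\eta$ be small, and suppose that $\rho=2^j\ge\eta^{-4}$ and $m_l(E_j)\ge\eta$ for some $l$. Define $n(\theta)$ and $\nu$ as in the proof of Lemma~\ref{BC}, using $m_l$ in place of $m$. If $n(\theta)\in V+B_{\eta^4\rho}$ for a line $V$, then $L_\theta$ makes an angle $O(\eta^4)$ with $V$. So the third bound in \eqref{ml} gives (S1).

For (S2), let $t(\theta)$ be $\rho^{-1}$ times the orthogonal projection of $n(\theta)$ on $L_\theta$. Suppose that $\nu*\nu$ gives mass greater than $\eta$ to a union of $N\le\eta^4\rho/r$ balls of radius $r\ge1$. Then for some choice of signs, $\pm t(\theta)\pm t(\theta')$ lies with probability greater than $\eta$ in a union of $N$ balls of radius $\delta=(r+2w)/\rho$. Since $N\delta\le(1+2w)\eta^4$, this contradicts Lemma~\ref{sums} for small $\eta$.

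So $\nu$ is $\eta$-spread, and the smallness required of $\eta$ does not depend on $l$. Hence \eqref{count} holds with $m^*$ in place of $m$, and \eqref{star} follows.

Now let $T$ be strong mixing along some line. By Theorem~\ref{main}, $\gamma_1(\varphi_f)=0$ for every unit vector $f$. Apply Lemma~\ref{discrete} to a countable dense set of such $f$ and to a sequence $c'\to0$. Using Lemma~\ref{tube}, we obtain countably many pairs $(A_i,w_i)$, with associated sets $E_{i,j}$, such that $L_\theta\in\cm_T$ whenever, for each $i$, $\theta$ lies in only finitely many $E_{i,j}$. By \eqref{star} there are integers $j_i$ with $\sum_i\sum_{j\ge j_i}m^*(E_{i,j})<1/2$. The compact set
\[
F=[0,1]\setminus\bigcup_i\bigcup_{j\ge j_i}E_{i,j}
\]
consists of strong mixing directions.

On finite unions of intervals, $m_l$ converges to Lebesgue measure. In particular $|E_{i,j}|\le m^*(E_{i,j})$, so $|F|\ge1/2$. Since the numbers $m^*(E_{i,j})$, $j\ge j_i$, are summable, it also follows that $m_l(F\cap I)\to|F\cap I|$ for every interval $I$. Thus if $|F\cap I|>0$, then for all large $l$ there is a closed interval $I'\subseteq I\cap K_l$ with $|F\cap I'|>0$. Repeating this with increasing $l$ gives nested closed intervals that all meet $F$. By compactness their intersection contains a point of $F$, and this point lies in $\cn$.
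\end{proof}

\section{Further directions}

Theorem~\ref{main} determines $\cm_T\cap\G_{e,d}$ up to a null set. Theorems~\ref{sharp} and \ref{test} show that the null sets that can be omitted are not described by Hausdorff measure, category or Borel class alone. We do not know an intrinsic description of them, even for $d=2$. It would also be interesting to know which singular measures on $\G_{e,d}$ can replace $m$ in Theorem~\ref{main}.

The exponent $1/k$ in Theorem~\ref{ineq} does not depend on $d$, but our value is very small, and we do not know the best one. Finally, the method depends on correlations that are bounded away from zero. It does not address the question of Johnson and \c Sahin \cite{JS} of which $G_\delta$ sets are sets of recurrent directions.

\begin{thebibliography}{99}

\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. \textbf{24} (2011), 231--280.

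\bibitem{BG} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$}, Ann. of Math. \textbf{167} (2008), 625--642.

\bibitem{BL} M. Boyle and D. Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. \textbf{349} (1997), 55--102.

\bibitem{CG} B. Chor and O. Goldreich, \emph{Unbiased bits from sources of weak randomness and probabilistic communication complexity}, SIAM J. Comput. \textbf{17} (1988), 230--261.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{Dan} A. I. Danilenko, \emph{Directional recurrence and directional rigidity for infinite measure preserving actions of nilpotent lattices}, arXiv:1408.1815.

\bibitem{Hoc} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$}, arXiv:1503.09043.

\bibitem{JS} A. S. A. Johnson and A. A. \c Sahin, \emph{Directional recurrence for infinite measure preserving $\Z^d$ actions}, arXiv:1306.4357.

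\bibitem{Kau} R. Kaufman, \emph{Planar Fourier transforms and Diophantine approximation}, Proc. Amer. Math. Soc. \textbf{40} (1973), 199--204.

\bibitem{Liu} C. Liu, \emph{Directional weak mixing for $\Z^q$-actions}, arXiv:2106.07950.

\bibitem{LLY} C. Liu, K. Liu and T. Yu, \emph{Directional ergodic theorems, ergodicity, and weak mixing for $\Z^2$-actions}, arXiv:2611.10409.

\bibitem{Mil} J. Milnor, \emph{On the entropy geometry of cellular automata}, Complex Systems \textbf{2} (1988), 357--385.

\bibitem{PS} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic actions}, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{RRS} E. A. Robinson, Jr., J. Rosenblatt and A. A. \c Sahin, \emph{Directional ergodicity, weak mixing and mixing for $\Z^d$- and $\R^d$-actions}, arXiv:2203.06710.

\bibitem{RS} E. A. Robinson, Jr. and A. A. \c Sahin, \emph{Directional weak mixing and directional Kronecker for $\Z^2$-actions}, arXiv:2611.10761.

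\bibitem{Tao} T. Tao, \emph{Expansion in Finite Simple Groups of Lie Type}, Amer. Math. Soc., 2015.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press, 2006.

\end{thebibliography}

\end{document}
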